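\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{mthm}[thm]{Main Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{claim}[thm]{Claim}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Ss}{\mathbb{S}}
\renewcommand{\P}{\mathcal{P}}
\newcommand{\ep}{\varepsilon}
\newcommand{\de}{\delta}
\newcommand{\tX}{\tilde{X}}
\newcommand{\wto}{\rightharpoonup}
\DeclareMathOperator{\Opt}{Opt}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\proj}{proj}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\CD}{CD}
\DeclareMathOperator{\Ent}{Ent}

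\begin{document}

\title[Sharp stability for negative dimensions]{Sharp stability of the curvature-dimension condition for negative dimensions under concentration}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study concentration limits of $\CD(K,N)$ spaces with $N<0$, with no assumption on their diameters. Every such limit is mm-isomorphic to a $\CD(K,N)$ space, and its support is a $\CD(K,N)$ space if and only if it has enough Wasserstein geodesics. For $K<0$ this is the case whenever the limit has diameter less than $\pi\sqrt{(N-1)/K}$. This constant is optimal and closes the gap in a theorem of Oshima. We also determine which smooth compact spaces occur as limits.
\end{abstract}

\maketitle

\section{Introduction}
The curvature-dimension condition $\CD(K,N)$ of Lott--Villani \cite{LV} and Sturm \cite{Sturm} expresses a lower Ricci curvature bound on a metric measure space. Ohta \cite{Ohta} extended it to $N<0$ and showed that, on a closed connected weighted manifold $(M^m,g,e^{-f}\vol_g)$, it is equivalent to
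\[
\Ric_N:=\Ric_g+\Hess f+\frac{df\otimes df}{m-N}\ge Kg.
\]

We ask whether this condition passes to limits under Gromov's concentration \cite{Gromov} of mm-spaces, that is, of metric spaces with probability measures. Concentration is weaker than $\Box$-convergence and is suited to sequences of unbounded dimension. For $N=\infty$ the answer is affirmative, by Funano--Shioya \cite{FS} and Kazukawa--Ozawa--Suzuki \cite{KOS}. For $N<0$, Magnabosco--Rigoni--Sosa \cite{MRS} treated a stronger convergence, assuming the diameter bound $\pi/\sqrt{-K}$ when $K<0$. The best result for concentration that we know of is due to Oshima. Put
\[
D_{K,N}:=\pi\sqrt{\frac{N-1}{K}}\quad(K<0),\qquad D_{K,N}:=\infty\quad(K\ge0).
\]

\begin{thm}[{\cite[Main Theorems 1.3 and 1.5]{Oshima}}]\label{oshima}
Let $K\in\R$ and $N<0$.
\begin{enumerate}
\item A concentration limit of $\CD(K,N)$ spaces $X_n$ is a $\CD(K,N)$ space, provided that $K\ge0$ or $\limsup_n\diam X_n<\pi/\sqrt{-K}$.
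\item If $K<0$ and $L\ge D_{K,N}$, some sequence of $\CD(K,N)$ circles $\Box$-converges to a two-point space of diameter $L$, which is not a $\CD(K,N)$ space.
\end{enumerate}
\end{thm}

The two thresholds differ by the factor $\sqrt{1-N}$. Moreover, (1) restricts the spaces $X_n$, whose diameters may be far larger than that of the limit. Our first result removes the assumption on $X_n$ and gives a necessary and sufficient condition on the limit. As in the definitions of \cite{Oshima}, the measure of an mm-space need not have full support, and an mm-isomorphism involves only the supports. We write $\P_{cb}(Y)$ for the set of probability measures on $Y$ with compact support and bounded density.

\begin{mthm}\label{main1}
Let $K_n\to K\in\R$ and $N_n\to N\in(-\infty,0)$. Let $X_n$ be $\CD(K_n,N_n)$ spaces concentrating to an mm-space $Y$ with $Y=\supp\mu_Y$.
\begin{enumerate}
\item $Y$ is mm-isomorphic to a $\CD(K,N)$ space. In fact, $(Z,d_Z,\mu_Y)$ is a $\CD(K,N)$ space for every complete separable geodesic space $Z$ containing $Y$ isometrically.
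\item $Y$ itself is a $\CD(K,N)$ space if and only if any $\nu_0,\nu_1\in\P_{cb}(Y)$ with $W_2(\nu_0,\nu_1)\ge D_{K,N}$ are joined by a geodesic in $\P_2(Y)$. This holds if
\[
\diam Y<D_{K,N},
\]
and more generally if $d_Y<D_{K,N}$ holds $\mu_Y\otimes\mu_Y$-a.e. It also holds if $Y$ is geodesic.
\item If $Y$ is locally compact, then it is a $\CD(K,N)$ space if and only if it is a length space.
\end{enumerate}
\end{mthm}

\begin{rem}
By Theorem \ref{oshima} (2), neither the constant nor the strict inequality in the diameter bound can be improved. Local compactness cannot be dropped from (3), by Example \ref{example}. If $N_n\to-\infty$, the limit is always a $\CD(K,\infty)$ space (Theorem \ref{infinite}). The reduced condition is discussed in Remark \ref{reduced}.
\end{rem}

Our second result shows that, for smooth limits, distances of at least $D_{K,N}$ are constrained only by the triangle inequality. We call an mm-space $Y$ \emph{smooth} if it is a finite disjoint union of closed connected Riemannian manifolds $(M_j,g)$ of dimensions $m_j\ge0$, if $\mu_Y=e^{-f}\vol_g$ with $f$ smooth, and if each point has a neighbourhood on which $d_Y=d_g$. We put $d_g=\infty$ between different components, so that $d_Y\le d_g$.

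\begin{mthm}\label{main2}
Let $K,N<0$, let $Y$ be a smooth mm-space, and let $m\ge\max\{3,2+\max_jm_j\}$ be an integer. The following are equivalent.
\begin{enumerate}
\item[(a)] $Y$ is a concentration limit of $\CD(K,N)$ spaces.
\item[(b)] $Y$ is a $\Box$-limit of closed connected $m$-dimensional weighted Riemannian manifolds with $\Ric_N\ge Kg$.
\item[(c)] $\Ric_N\ge Kg$ on $Y$, and $d_Y(x,y)=d_g(x,y)$ whenever $d_Y(x,y)<D_{K,N}$.
\end{enumerate}
\end{mthm}

For instance, a finite mm-space with full support is a limit exactly when its nonzero distances are all at least $D_{K,N}$. Also, let $M$ be closed and connected with $\Ric_N\ge Kg$ and $\diam M>D_{K,N}$. With the metric $\min\{d_g,D_{K,N}\}$ it is a \emph{connected} limit of the critical diameter which is not a $\CD(K,N)$ space. We do not know whether, beyond the smooth case, every $\CD(K,N)$ space is a limit of $\CD(K,N)$ spaces with full support.

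The difficulty in Main Theorem \ref{main1} is that the inequality on $X_n$ is void as soon as any positive mass travels the critical distance, and we cannot choose the optimal coupling that appears in it. We lift measures from $Y$ to $X_n$ following Funano--Shioya \cite{FS} and Ozawa--Yokota \cite{OY}. We then discard the largest mass that an optimal coupling can move too far, after which no optimal coupling does so (Lemma \ref{range}). To treat all exponents at once we prove a variant of the metric Brenier theorem of Ambrosio--Gigli--Savar\'e \cite[Theorem 10.3]{AGS}. Main Theorem \ref{main2} rests on a surgery. Opening a neck by means of a function of Green type is a classical idea for scalar curvature \cite{SY}. Related surgeries for other Ricci-type bounds are due to Reiser--Tripaldi \cite{RT} and Antonelli--Xu \cite{AX}.

Sections 2 and 3 collect definitions and basic facts. Section 4 reduces the $\CD(K,N)$ condition to transports shorter than $D_{K,N}$, and Section 5 constructs the lifts. The main theorems are proved in Sections 6 and 7. Section 8 contains the two complements mentioned above.

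\section*{Notations}
\begin{itemize}
\item $x\land y:=\min\{x,y\}$, and $\proj_i(x_0,x_1):=x_i$ for $i=0,1$.
\item $\P(X)$ is the set of Borel probability measures on $X$, and $\wto$ denotes weak convergence, tested against the space $C_b(X)$ of bounded continuous functions.
\item $(\P_2(X),W_2)$ is the quadratic Wasserstein space, and $\Opt(\nu_0,\nu_1)$ is the set of optimal couplings.
\item $\nu_B:=\nu(B)^{-1}\nu|_B$ when $\nu(B)>0$.
\item A geodesic is a minimizing curve of constant speed on $[0,1]$.
\end{itemize}

\section{Preliminaries}
Let $(X,d)$ be a complete separable metric space.

\begin{prop}[{\cite[Chapters 4--6]{Villani}, \cite{Lisini}}]\label{OT}
Let $\nu_0,\nu_1\in\P_2(X)$.
\begin{enumerate}
\item $\P_2(X)$ is complete, and it is geodesic if $X$ is. The set $\Opt(\nu_0,\nu_1)$ is nonempty, convex and weakly compact.
\item Let $\pi\in\Opt(\nu_0,\nu_1)$ and $\pi(C)>0$. Then $\pi_C$ is optimal. If $\sigma$ is any optimal coupling of the marginals of $\pi_C$, then $\pi+\pi(C)(\sigma-\pi_C)\in\Opt(\nu_0,\nu_1)$.
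\item If $(x,y)$ and $(x',y')$ lie in the support of an optimal coupling, then $d(x,y)^2+d(x',y')^2\le d(x,y')^2+d(x',y)^2$.
\item For each geodesic $\{\nu_t\}$ in $\P_2(X)$ there is a random geodesic $\gamma$ in $X$ such that $\gamma_t$ has law $\nu_t$ and the law of $(\gamma_0,\gamma_1)$ is optimal.
\end{enumerate}
\end{prop}

\begin{prop}[{Strassen; see \cite[Theorem 11.6.2]{Dudley}}]\label{strassen}
Let $\xi,\xi'\in\P(X)$ and $r,\eta\ge0$. If $\xi(A)\le\xi'(\{d(\cdot,A)\le r\})+\eta$ for all nonempty closed $A$, then some coupling $\sigma$ of $\xi$ and $\xi'$ satisfies $\sigma(d>r)\le\eta$.
\end{prop}

For $\mu,\nu\in\P(X)$ and $N<0$, the \emph{R\'enyi entropy} is $S_{N,\mu}(\nu):=\int\rho^{1-1/N}d\mu$ if $\nu=\rho\mu$, and $\infty$ if $\nu$ has no density. We omit $\mu$ when it is clear. H\"older's inequality gives
\begin{equation}\label{holder}
\nu(A)\le S_{N,\mu}(\nu)^{\frac{N}{N-1}}\mu(A)^{\frac1{1-N}}
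\end{equation}
whenever the entropy is finite.

\begin{lem}[{see \cite[Lemmas 5.1 and 5.3]{Oshima}}]\label{entropy}
$S_{N,\mu}(\nu)$ is weakly lower semicontinuous in the pair $(\mu,\nu)$. Moreover $S_{N,p_*\mu}(p_*\nu)\le S_{N,\mu}(\nu)$ for every Borel map $p$ into a complete separable metric space.
\end{lem}

\section{Mm-spaces and curvature-dimension conditions}
An \emph{mm-space} $(X,d_X,\mu_X)$ is a complete separable metric space with $\mu_X\in\P(X)$. An \emph{mm-isomorphism} is a measure-preserving isometry between supports. Every mm-space has a \emph{parameter}, that is, a Borel map $[0,1)\to X$ pushing Lebesgue measure to $\mu_X$.

The \emph{box distance} $\Box(X,Y)$ is the infimum of those $\ep$ for which, under suitable parameters, the pull-backs of $d_X$ and $d_Y$ differ by at most $\ep$ on $J\times J$ for some $J$ of measure at least $1-\ep$. The \emph{observable distance} is the infimum, over parameters, of the Hausdorff distance between the pull-backs of the sets of $1$-Lipschitz functions, taken in the Ky Fan metric. Convergence in this distance is called \emph{concentration}, and it follows from $\Box$-convergence \cite[Proposition 5.5]{Shioya}.

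\begin{lem}\label{box}
Let $\lambda\le\mu_X$ be a measure of mass at least $1-\de$ on a Borel set $\Omega\subset X$. Let $P:\Omega\to Y$ be a Borel map with $P_*\lambda\le\mu_Y$ that changes distances by at most $\de$. Then $\Box(X,Y)\le\de$.
\end{lem}
\begin{proof}
Complete $(\mathrm{id},P)_*\lambda$ to a coupling of $\mu_X$ and $\mu_Y$, and take a parameter of this coupling.
\end{proof}

\begin{prop}[{\cite[Corollary 5.35, Proposition 9.31]{Shioya}}]\label{conc}
If $X_n$ concentrates to $Y$, there are Borel maps $p_n:X_n\to Y$, Borel sets $\tX_n\subset X_n$ and numbers $\ep_n\to0$ with the following properties.
\begin{enumerate}
\item[(C1)] For each $1$-Lipschitz $u:X_n\to\R$ there is a $1$-Lipschitz $v:Y\to\R$ with $\mu_{X_n}(|u-v\circ p_n|>\ep_n)\le\ep_n$.
\item[(C2)] $(p_n)_*\mu_{X_n}\wto\mu_Y$.
\item[(C3)] $\mu_{X_n}(\tX_n)\ge1-\ep_n$, and $d_Y(p_n(x),p_n(x'))\le d_{X_n}(x,x')+\ep_n$ for $x,x'\in\tX_n$.
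\end{enumerate}
\end{prop}

The next lemma is the usual compactness argument for geodesics. We will also apply it with $X_n=Y$ and $p_n=\mathrm{id}$.

\begin{lem}\label{limit}
Assume {\rm(C2)} and {\rm(C3)}. Let $\nu_0,\nu_1\in\P_2(Y)$, and let $\{\nu_t^n\}$ be geodesics in $\P_2(X_n)$ with
\[
(p_n)_*\nu_i^n\wto\nu_i\quad(i=0,1),\qquad\limsup_nW_2(\nu_0^n,\nu_1^n)\le W_2(\nu_0,\nu_1).
\]
Let $I\subset(-\infty,0)$ be nonempty. Suppose that $\limsup_nS_{N'}(\nu^n_t)\le E_{N'}(t)$ for all $N'\in I$ and all $t$, where $E_{N'}:[0,1]\to\R$ is continuous. Then some geodesic $\{\nu_t\}$ from $\nu_0$ to $\nu_1$ satisfies $S_{N'}(\nu_t)\le E_{N'}(t)$ for all $N'\in I$ and all $t$.
\end{lem}
\begin{proof}
By \eqref{holder}, (C2) and (C3), for each $t$ the sequence $(p_n)_*\nu_t^n$ is tight and $\nu_t^n(\tX_n)\to1$. Pass to a subsequence along which $(p_n)_*\nu^n_t\wto\nu_t$ for all rational $t$. Lemma \ref{entropy} gives the entropy bounds at these times.

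For rational $s,t$ take $\sigma_n\in\Opt(\nu_s^n,\nu_t^n)$. A subsequence of $(p_n\times p_n)_*\sigma_n$ converges weakly to a coupling $\sigma$ of $\nu_s$ and $\nu_t$. For every $L>0$, (C3) gives
\[
\|d_Y\land L\|_{L^2(\sigma)}\le\limsup_nW_2(\nu_s^n,\nu_t^n)\le|t-s|W_2(\nu_0,\nu_1).
\]
Hence $\nu_t\in\P_2(Y)$ and $W_2(\nu_s,\nu_t)\le|t-s|W_2(\nu_0,\nu_1)$. By completeness the curve extends to a geodesic on $[0,1]$. The bounds extend by the lower semicontinuity of $S_{N'}$ and the continuity of $E_{N'}$.
\end{proof}

Let $s_\kappa(\theta)$ be $\sin(\sqrt\kappa\theta)/(\sqrt\kappa\theta)$, $1$ or $\sinh(\sqrt{-\kappa}\theta)/(\sqrt{-\kappa}\theta)$ according as $\kappa$ is positive, zero or negative, with $s_\kappa(0)=1$. For $N<0$ and $\kappa=K/(N-1)$ put
\[
\tau^{(t)}_{K,N}(\theta):=t\left(\frac{s_\kappa(t\theta)}{s_\kappa(\theta)}\right)^{1-\frac1N}\quad(\theta<D_{K,N}),
\]
and $\tau^{(t)}_{K,N}(\theta):=\infty$ otherwise. This is jointly continuous in $(K,N,t,\theta)$ where $\theta<D_{K,N}$. The function $D_{K,N}\in(0,\infty]$ is continuous, and it is strictly decreasing in $N$ when $K<0$. For a coupling $\pi$ of $\rho_0\mu_X$ and $\rho_1\mu_X$ we write, with $t_0:=1-t$ and $t_1:=t$,
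\[
T^{(t)}_{K,N}(\pi):=\sum_{i=0}^1\int\tau^{(t_i)}_{K,N}(d_X(x_0,x_1))\,\rho_i(x_i)^{-\frac1N}\,d\pi(x_0,x_1).
\]

\begin{dfn}[\cite{Ohta}, in the form used in \cite{Oshima}]
An mm-space $X$ is a \emph{$\CD(K,N)$ space} if any $\nu_0,\nu_1\in\P_2(X)$ with $S_N(\nu_i)<\infty$ admit a geodesic $\{\nu_t\}$ in $\P_2(X)$ and a coupling $\pi\in\Opt(\nu_0,\nu_1)$ such that
\begin{equation}\label{CD}
S_{N'}(\nu_t)\le T^{(t)}_{K,N'}(\pi)
\end{equation}
for all $t\in[0,1]$ and all $N'\in[N,0)$ with $S_{N'}(\nu_0),S_{N'}(\nu_1)<\infty$.
\end{dfn}

At $t=0$ and $t=1$ the inequality \eqref{CD} is automatic.

\begin{lem}\label{dichotomy}
Let $\pi$ be a coupling whose marginals have finite $S_N$. Exactly one of the following holds.
\begin{enumerate}
\item $T^{(t)}_{K,N}(\pi)$ is finite and continuous in $t\in[0,1]$, and $d_X<D_{K,N}$ holds $\pi$-a.e.
\item $T^{(t)}_{K,N}(\pi)=\infty$ for all $t\in(0,1)$, $K<0$, and $\|d_X\|_{L^\infty(\pi)}\ge D_{K,N}$.
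\end{enumerate}
\end{lem}
\begin{proof}
If $K\ge0$, then $\tau^{(t)}_{K,N}\le1$, and (1) holds by dominated convergence. Let $K<0$ and $D:=D_{K,N}$. Since $\rho_i(x_i)>0$ holds $\pi$-a.e., we have (2) if $\pi(d_X\ge D)>0$. Otherwise we use, for $q:=1-1/N$ and $\theta<D$,
\[
t\,s_\kappa(tD)^q\,s_\kappa(\theta)^{-q}\le\tau^{(t)}_{K,N}(\theta)\le s_\kappa(\theta)^{-q}.
\]
This gives (1) if $\sum_i\int s_\kappa(d_X)^{-q}\rho_i(x_i)^{-1/N}d\pi$ is finite. If this sum is infinite, then $s_\kappa(d_X)^{-q}$ is essentially unbounded, and we get (2).
\end{proof}

\section{Transports below the critical length}
For $\nu_0,\nu_1\in\P_2(X)$ put
\[
R(\nu_0,\nu_1):=\sup\{\|d_X\|_{L^\infty(\pi)}\mid\pi\in\Opt(\nu_0,\nu_1)\}.
\]

\begin{dfn}
An mm-space $X$ satisfies $\CD^\circ(K,N)$ if any $\nu_0,\nu_1\in\P_{cb}(X)$ with $R(\nu_0,\nu_1)<D_{K,N}$ admit a geodesic $\{\nu_t\}$ and $\pi\in\Opt(\nu_0,\nu_1)$ such that \eqref{CD} holds for all $t$ and all $N'\in[N,0)$ with $R(\nu_0,\nu_1)<D_{K,N'}$.
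\end{dfn}

Clearly $\CD(K,N)$ implies $\CD^\circ(K,N)$. The measures $\nu_t$ in this definition have finite entropy, so they are concentrated on $\supp\mu_X$. Hence $\CD^\circ(K,N)$ is invariant under mm-isomorphisms. In this section we write $d=d_X$, $\mu=\mu_X$ and $D=D_{K,N}$.

\begin{lem}\label{curves}
Let $X=\supp\mu$ satisfy $\CD^\circ(K,N)$. If $d(x,y)<D$, then $x$ and $y$ are joined by curves of length arbitrarily close to $d(x,y)$. If $X$ is a $\CD(K,N)$ space, then it is a length space.
\end{lem}
\begin{proof}
Take measures in $\P_{cb}(X)$ supported in the $\ep$-balls about $x$ and $y$. For small $\ep$ they are joined by a geodesic. Proposition \ref{OT} (4) then gives a point $z$ with $d(x,z),d(z,y)\le d(x,y)/2+2\ep$. Repeating this bisection with summable errors and using completeness gives the curves. Under $\CD(K,N)$ the argument applies to all pairs $x,y$.
\end{proof}

In particular, the connected components of such a space are open and at mutual distance at least $D$.

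\begin{lem}\label{brenier}
Let $X$ satisfy $\CD^\circ(K,N)$, and let $\nu_i=\rho_i\mu\in\P_2(X)$. Suppose that every $\pi\in\Opt(\nu_0,\nu_1)$ is concentrated on $\{d<D\}$. Then there are Borel functions $\ell_0,\ell_1$ such that, for every $\pi\in\Opt(\nu_0,\nu_1)$,
\[
d(x_0,x_1)=\ell_0(x_0)=\ell_1(x_1)\qquad\pi\text{-a.e.}
\]
\end{lem}
\begin{proof}
By symmetry it suffices to find $\ell_0$. We may let it depend on $\pi$: applying the result to the average of two optimal couplings shows that their functions agree $\nu_0$-a.e.

Fix $\pi$ and a $\sigma$-compact set $\Gamma\subset\supp\pi$ of full measure. Put
\[
\ell_0(x):=\inf\{d(x,y)\mid(x,y)\in\Gamma\}.
\]
The sets $\{\ell_0<a\}$ are $\sigma$-compact, so $\ell_0$ is Borel. Suppose that $\ell_0(x_0)<d(x_0,x_1)$ on a set of positive $\pi$-measure. By separability and inner regularity there are numbers $a<b<b'<D$ and a compact set $C$ with $\pi(C)>0$ whose projections $C_i:=\proj_iC$ satisfy
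\[
\ell_0<a\ \text{ on }C_0,\qquad b\le d\le b'\ \text{ on }C_0\times C_1,\qquad\sup_{C_i}\rho_i<\infty.
\]
By $\CD^\circ(K,N)$, the marginals of $\pi_C$ are joined by a geodesic $\{\xi_t\}$ with $\sup_tS_N(\xi_t)<\infty$. Represent it by a random geodesic $\gamma$, and let $\sigma$ be the law of $(\gamma_0,\gamma_1)$. We have $d(\gamma_t,C_0)\le tb'$, and $\mu(0<d(\cdot,C_0)\le tb')\to0$ as $t\to0$. So \eqref{holder} gives $\xi_t(C_0)\to1$. Fix $t>0$ with $\xi_t(C_0)>0$ and $(1-t)b>a$.

Choose a geodesic $\gamma$ with $(\gamma_0,\gamma_1)\in\supp\sigma$ and $\gamma_t\in C_0$. Then choose $y$ with $(\gamma_t,y)\in\Gamma$ and $\alpha:=d(\gamma_t,y)<a$. The coupling $\pi+\frac12\pi(C)(\sigma-\pi_C)$ is optimal, and its support contains both pairs. With $\theta:=d(\gamma_0,\gamma_1)\ge b$, Proposition \ref{OT} (3) gives
\[
\theta^2+\alpha^2\le(t\theta+\alpha)^2+(1-t)^2\theta^2.
\]
This simplifies to $\alpha\ge(1-t)\theta>a$, a contradiction.
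\end{proof}

\begin{thm}\label{criterion}
Let $X$ satisfy $\CD^\circ(K,N)$. Then $X$ is a $\CD(K,N)$ space if and only if any two measures in $\P_{cb}(X)$ at $W_2$-distance at least $D$ are joined by a geodesic.
\end{thm}
\begin{proof}
Necessity is clear. For sufficiency, let $\nu_i=\rho_i\mu\in\P_2(X)$ have finite $S_N$.

\emph{Case 1: $T^{(1/2)}_{K,N}(\pi)=\infty$ for some optimal $\pi$.} By Lemma \ref{dichotomy}, $K<0$ and $\|d\|_{L^\infty(\pi)}\ge D>D_{K,N'}$ for all $N'\in(N,0)$. So the right side of \eqref{CD} is infinite for all $t\in(0,1)$ and $N'\in[N,0)$, and we only need some geodesic from $\nu_0$ to $\nu_1$.

By inner regularity, $\pi$ is concentrated on countably many disjoint compact sets $C_j$ of positive measure with two properties. First, $\rho_i$ is bounded on $\proj_iC_j$. Second, either $d\ge D$ on $C_j$, or $d<D$ on $\proj_0C_j\times\proj_1C_j$. The marginals of $\pi_{C_j}$ are joined by a geodesic $\{\nu_t^j\}$, by assumption in the first alternative and by $\CD^\circ(K,N)$ in the second. Then $\nu_t:=\sum_j\pi(C_j)\nu_t^j$ satisfies
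\[
W_2(\nu_s,\nu_t)^2\le|t-s|^2\sum_j\int_{C_j}d^2\,d\pi=|t-s|^2W_2(\nu_0,\nu_1)^2,
\]
so it is a geodesic.

\emph{Case 2: $T^{(1/2)}_{K,N}(\pi)<\infty$ for every optimal $\pi$.} By Lemma \ref{dichotomy}, Lemma \ref{brenier} applies and gives $\ell_0,\ell_1$. Fix an optimal $\pi$. Let $I$ be the set of $N'\in[N,0)$ for which $S_{N'}(\nu_0)$, $S_{N'}(\nu_1)$ and $T^{(1/2)}_{K,N'}(\pi)$ are finite. Then $N\in I$, and by Lemma \ref{dichotomy} we need \eqref{CD} only for $N'\in I$. The set
\[
G:=\{(x_0,x_1)\mid d(x_0,x_1)=\ell_0(x_0)=\ell_1(x_1)<D_{K,N'}\text{ for all }N'\in I\}
\]
has full $\pi$-measure, since by monotonicity countably many $N'$ suffice to define it.

Take increasing compact sets $C_k\subset G$ with $0<c_k:=\pi(C_k)\to1$ and with $\rho_i$ bounded on $\proj_iC_k$. The marginals $\nu_i^k=\rho_i^k\mu$ of $\pi_{C_k}$ belong to $\P_{cb}(X)$ and satisfy
\[
\rho_i^k\le c_k^{-1}\rho_i,\qquad\nu_i^k\wto\nu_i,\qquad W_2(\nu_0^k,\nu_1^k)\to W_2(\nu_0,\nu_1).
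\]
Let $\sigma\in\Opt(\nu_0^k,\nu_1^k)$. By Proposition \ref{OT} (2), $d(x_0,x_1)=\ell_i(x_i)$ holds $\sigma$-a.e. Hence, for all $N'\in I$, we have $R(\nu_0^k,\nu_1^k)\le\max_{C_k}d<D_{K,N'}$ and
\[
T^{(t)}_{K,N'}(\sigma)=\sum_{i=0}^1\int\tau^{(t_i)}_{K,N'}(\ell_i)\,(\rho_i^k)^{-\frac1{N'}}d\nu_i^k\le c_k^{\frac1{N'}-1}\,T^{(t)}_{K,N'}(\pi).
\]
Now apply Lemma \ref{limit}, with $E_{N'}(t)=T^{(t)}_{K,N'}(\pi)$, to the geodesics from $\nu_0^k$ to $\nu_1^k$ given by $\CD^\circ(K,N)$.
\end{proof}

\section{Lifts of measures}
In this section $X_n$ concentrates to $Y$, and $p_n,\tX_n,\ep_n$ are as in Proposition \ref{conc}. We write $\mu_n=\mu_{X_n}$, $d_n=d_{X_n}$ and $\bar d_n=d_Y\circ(p_n\times p_n)$. We fix $\nu_i=\rho_i\mu_Y\in\P_{cb}(Y)$ for $i=0,1$.

\begin{dfn}
A \emph{lift} of $(\nu_0,\nu_1)$ is a sequence of pairs $\nu_i^n=\rho_i^n\mu_n\in\P_{cb}(X_n)$, defined for large $n$, such that
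\begin{enumerate}
\item[(L1)] $\nu_i^n(\tX_n)=1$ and $\sup_n\|\rho_i^n\|_\infty<\infty$;
\item[(L2)] $\|\rho_i^n-u\circ p_n\|_{L^1(\mu_n)}\to\|\rho_i-u\|_{L^1(\mu_Y)}$ for all $u\in C_b(Y)$;
\item[(L3)] $\limsup_nW_2(\nu_0^n,\nu_1^n)\le W_2(\nu_0,\nu_1)$.
\end{enumerate}
\end{dfn}

Taking $u$ close to $\rho_i$ in (L2) and using (C2), we see that $(p_n)_*\nu_i^n\wto\nu_i$.

\begin{lem}[{cf. \cite[Lemma 3.13]{FS}, \cite[Lemma 43]{OY}}]\label{lift}
A lift exists.
\end{lem}
\begin{proof}
Fix $\pi\in\Opt(\nu_0,\nu_1)$ and $\de>0$. Cover $\supp\nu_0\cup\supp\nu_1$, up to a null set, by finitely many disjoint Borel sets $B_j$ with $\diam B_j\le\de$, $\mu_Y(B_j)>0$ and $\mu_Y(\partial B_j)=0$. Put
\[
B_j^n:=p_n^{-1}(B_j)\cap\tX_n,\qquad\theta_{jk}:=\sup_{B_j\times B_k}d_Y,\qquad\bar\rho_i:=\sum_j\frac{\nu_i(B_j)}{\mu_Y(B_j)}\mathbf 1_{B_j}.
\]
Then $\mu_n(B_j^n)\to\mu_Y(B_j)$, so $\eta_n:=\ep_n/\min_j\mu_n(B_j^n)\to0$. We claim that the measures $\xi_j^n:=(\mu_n)_{B_j^n}$ satisfy
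\[
\xi_j^n(A)\le\xi_k^n(\{d_n(\cdot,A)\le\theta_{jk}+2\ep_n\})+\eta_n
\]
for all nonempty closed $A\subset X_n$. This is clear if $\mu_n(A\cap B_j^n)\le\ep_n$. Otherwise apply (C1) to $u=d_n(\cdot,A)$. We obtain $v$ and an exceptional set $E$ with $\mu_n(E)\le\ep_n$. There is a point $x\in(A\cap B_j^n)\setminus E$, and $v(p_n(x))\le\ep_n$. Hence $v\le\theta_{jk}+\ep_n$ on $B_k$, and $u\le\theta_{jk}+2\ep_n$ on $B_k^n\setminus E$. The claim follows.

By Proposition \ref{strassen}, some coupling of $\xi_j^n$ and $\xi_k^n$ gives mass $1-o(1)$ to a compact subset of $\{d_n\le\theta_{jk}+2\ep_n\}$. Restrict it to this subset, multiply by $\pi(B_j\times B_k)$, sum over $j,k$ and normalize. The marginals $\nu_i^{n,\de}=\rho_i^{n,\de}\mu_n$ of the resulting measure belong to $\P_{cb}(X_n)$ and are concentrated on $\tX_n$. They satisfy
\[
\rho_i^{n,\de}\le(1+o(1))\,\bar\rho_i\circ p_n,\qquad\limsup_nW_2(\nu_0^{n,\de},\nu_1^{n,\de})\le W_2(\nu_0,\nu_1)+2\de,
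\]
where we used $\theta_{jk}\le d_Y+2\de$ on $B_j\times B_k$. Since $\int\bar\rho_i\circ p_n\,d\mu_n\to1$, the first inequality gives $\|\rho_i^{n,\de}-\bar\rho_i\circ p_n\|_{L^1}\to0$. The function $\bar\rho_i$ is $\mu_Y$-a.e.\ continuous, so for $u\in C_b(Y)$ we get
\[
\|\rho_i^{n,\de}-u\circ p_n\|_{L^1}\to\|\bar\rho_i-u\|_{L^1}.
\]

We have $\bar\rho_i\le\|\rho_i\|_\infty$. Also $\bar\rho_i\to\rho_i$ in $L^1$ as $\de\to0$, because $\|\bar\rho_i-\rho_i\|_{L^1}\le2\|\rho_i-u\|_{L^1}+L\de$ for every bounded $L$-Lipschitz $u$. Let $\de=\de_n\to0$ slowly enough. Then (L1) and (L3) hold, and (L2) holds for all $u$ in a countable subset of $C_b(Y)$ dense in $L^1(\mu_Y)$. By (C2) and the triangle inequality, (L2) holds for all $u\in C_b(Y)$.
\end{proof}

\begin{lem}\label{couplings}
Let $(\nu_0^n,\nu_1^n)$ be a lift and let $\pi_n\in\Opt(\nu_0^n,\nu_1^n)$. Every subsequence has a further subsequence along which
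\[
(p_n\times p_n)_*\pi_n\wto\pi\in\Opt(\nu_0,\nu_1),\qquad\|d_n-\bar d_n\|_{L^2(\pi_n)}\to0.
\]
\end{lem}
\begin{proof}
By tightness we may assume that $(p_n\times p_n)_*\pi_n$ converges to a coupling $\pi$ of $\nu_0$ and $\nu_1$. By (L1) and (C3), $\bar d_n\le d_n+\ep_n$ holds $\pi_n$-a.e. Hence
\begin{align*}
W_2(\nu_0,\nu_1)^2\le\int d_Y^2\,d\pi&\le\liminf_n\int\bar d_n^2\,d\pi_n\\
&\le\limsup_n\int(d_n+\ep_n)^2d\pi_n\le W_2(\nu_0,\nu_1)^2.
\end{align*}
So $\pi$ is optimal, and
\[
\int(d_n+\ep_n-\bar d_n)^2d\pi_n\le\int\big((d_n+\ep_n)^2-\bar d_n^2\big)d\pi_n\to0.\qedhere
\]
\end{proof}

The following lemma takes the place of the diameter assumption.

\begin{lem}\label{range}
Some lift satisfies $\limsup_nR(\nu_0^n,\nu_1^n)\le R(\nu_0,\nu_1)$.
\end{lem}
\begin{proof}
Start with any lift, and put $R:=R(\nu_0,\nu_1)$ and
\[
\lambda_n(L):=\max\{\pi(d_n\ge L)\mid\pi\in\Opt(\nu_0^n,\nu_1^n)\}.
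\]
The maximum exists by compactness and upper semicontinuity. Let $R<L'<L$, and apply Lemma \ref{couplings} to maximizers $\pi_n$. Along the resulting subsequence,
\[
\limsup_n\pi_n(d_n\ge L)\le\limsup_n\pi_n(\bar d_n\ge L')\le\pi(d_Y\ge L')=0.
\]
Thus $\lambda_n(L)\to0$ for every $L>R$. Choose $L_n\downarrow R$ so slowly that $\lambda_n:=\lambda_n(L_n)\to0$.

Now let $\pi_n$ attain $\lambda_n$, and let $\hat\nu_0^n,\hat\nu_1^n$ be the marginals of $(\pi_n)_{\{d_n<L_n\}}$. We have $\hat\nu_i^n\le(1-\lambda_n)^{-1}\nu_i^n$, the densities differ by at most $2\lambda_n$ in $L^1$, and
\[
W_2(\hat\nu_0^n,\hat\nu_1^n)^2\le(1-\lambda_n)^{-1}W_2(\nu_0^n,\nu_1^n)^2.
\]
So $(\hat\nu_0^n,\hat\nu_1^n)$ is again a lift.

Let $\sigma\in\Opt(\hat\nu_0^n,\hat\nu_1^n)$ be arbitrary. By Proposition \ref{OT} (2), the measure $(1-\lambda_n)\sigma+\pi_n|_{\{d_n\ge L_n\}}$ belongs to $\Opt(\nu_0^n,\nu_1^n)$. Its mass on $\{d_n\ge L_n\}$ is $(1-\lambda_n)\sigma(d_n\ge L_n)+\lambda_n$, and this cannot exceed $\lambda_n$. Hence $\sigma(d_n\ge L_n)=0$, and $R(\hat\nu_0^n,\hat\nu_1^n)\le L_n$.
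\end{proof}

\section{Proof of Main Theorem \ref{main1}}

\begin{thm}\label{closed}
Let $K_n\to K$ and $N_n\to N\in(-\infty,0)$. If $X_n$ satisfies $\CD^\circ(K_n,N_n)$ and concentrates to $Y$, then $Y$ satisfies $\CD^\circ(K,N)$.
\end{thm}
\begin{proof}
We may assume that all the spaces have full support. Let $\nu_0,\nu_1\in\P_{cb}(Y)$ satisfy $R:=R(\nu_0,\nu_1)<D_{K,N}$, and take a lift as in Lemma \ref{range}. For large $n$ we have $R(\nu_0^n,\nu_1^n)<D_{K_n,N_n}$, so $\CD^\circ(K_n,N_n)$ provides a geodesic $\{\nu_t^n\}$ and a coupling $\pi_n$. Pass to a subsequence as in Lemma \ref{couplings}, with limit $\pi$.

The set $I:=\{N'\in(N,0)\mid R<D_{K,N'}\}$ is a nonempty interval with infimum $N$. For each $N'\in I$ and all large $n$,
\[
S_{N'}(\nu_t^n)\le T^{(t)}_{K_n,N'}(\pi_n)\qquad(t\in[0,1]).
\]

\begin{claim}\label{claim}
$T^{(t)}_{K_n,N'}(\pi_n)\to T^{(t)}_{K,N'}(\pi)$ for all $N'\in I$ and $t\in[0,1]$.
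\end{claim}

Granting the claim, Lemma \ref{limit} gives a geodesic $\{\nu_t\}$ satisfying \eqref{CD} for all $N'\in I$. Let $N'\downarrow N$, using Fatou's lemma on the left and bounded convergence on the right. This gives \eqref{CD} for $N'=N$ as well.
\end{proof}

\begin{proof}[Proof of Claim \ref{claim}]
Fix $i$ and $L\in(R,D_{K,N'})$. Put $\alpha:=-1/N'$ and $\beta(\theta):=\tau^{(t_i)}_{K,N'}(\theta\land L)$, and let $M$ bound $\rho_i$ and all the $\rho_i^n$. For large $n$ we have $d_n\le L$ $\pi_n$-a.e., and $\tau^{(t_i)}_{K_n,N'}\to\beta$ uniformly on $[0,L]$. The function $\beta$ is bounded and uniformly continuous, and $\|d_n-\bar d_n\|_{L^2(\pi_n)}\to0$. So it suffices to show that
\begin{equation}\label{toshow}
\int\beta(\bar d_n)\,\rho_i^n(x_i)^\alpha\,d\pi_n\to\int\beta(d_Y)\,\rho_i(y_i)^\alpha\,d\pi.
\end{equation}
Let $u:Y\to[0,M]$ be continuous. With $u\circ p_n$ and $u$ in place of $\rho_i^n$ and $\rho_i$, \eqref{toshow} holds by weak convergence. The function $x\mapsto x^\alpha$ is H\"older continuous on $[0,M]$, and $\nu_i^n\le M\mu_n$. By Jensen's inequality, the replacement changes the two sides by at most
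\[
C\|\rho_i^n-u\circ p_n\|_{L^1(\mu_n)}^{\alpha\land1}\quad\text{and}\quad C\|\rho_i-u\|_{L^1(\mu_Y)}^{\alpha\land1},
\]
with $C$ independent of $n$ and $u$. Use (L2), and then let $u\to\rho_i$ in $L^1(\mu_Y)$.
\end{proof}

\begin{proof}[Proof of Main Theorem \ref{main1}]
By Theorem \ref{closed}, every mm-space that is mm-isomorphic to $Y$ satisfies $\CD^\circ(K,N)$.

(1) The space $\P_2(Z)$ is geodesic, so Theorem \ref{criterion} applies to $(Z,d_Z,\mu_Y)$. Such a $Z$ exists, since $Y$ embeds isometrically into a separable Banach space.

(2) The equivalence is Theorem \ref{criterion}, and the geodesic case is contained in (1). If $d_Y<D_{K,N}$ holds $\mu_Y\otimes\mu_Y$-a.e., then the product coupling shows that $W_2(\nu_0,\nu_1)<D_{K,N}$ for all $\nu_0,\nu_1\in\P_{cb}(Y)$. The criterion is then vacuous.

(3) Necessity follows from Lemma \ref{curves}. Conversely, a complete locally compact length space is geodesic.
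\end{proof}

\begin{rem}\label{reduced}
The reduced condition $\CD^*(K,N)$ is defined with the coefficients $t\,s_{K/N}(t\theta)/s_{K/N}(\theta)$, whose critical length for $K<0$ is $\pi\sqrt{N/K}$. Lemma \ref{dichotomy} holds for them with $q=1$ in its proof. Apart from this lemma we used only the continuity of the coefficients, and the continuity and monotonicity of the critical length. So Main Theorem \ref{main1} also holds for $\CD^*$, with $\pi\sqrt{N/K}$ in place of $D_{K,N}$ when $K<0$. For fixed parameters and $K\ge0$ this was observed in \cite[Remark 1.4]{Oshima}.
\end{rem}

\section{Proof of Main Theorem \ref{main2}}
In this section $K,N<0$ and $D=D_{K,N}$, and $g_\Ss$ is the metric of a unit sphere. On an $m$-dimensional manifold with $f=(m-N)\log h+\mathrm{const}$ we have
\begin{equation}\label{hform}
\Ric_N=\Ric_g+(m-N)\,h^{-1}\Hess h.
\end{equation}

\begin{lem}\label{tube}
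Let $(M,g,e^{-f}\vol_g)$ be closed, possibly disconnected, of dimension $m\ge3$, with $\Ric_N>Kg$. Let $p\ne q$ be points of $M$, and let $L>D$ and $\de>0$. For every sufficiently small $r_0>0$, the union $B$ of the $r_0$-balls about $p$ and $q$ can be replaced by a tube $H\cong[0,1]\times\Ss^{m-1}$, with no change outside $B$, so that
\begin{enumerate}
\item the resulting closed weighted manifold is smooth and has $\Ric_N>Kg$;
\item the weighted volume of $H$ is less than $\de$;
\item the least length of a curve in $H$ joining its two boundary spheres differs from $L$ by less than $\de$.
\end{enumerate}
\end{lem}
\begin{proof}
Put
\[
A:=\frac{m-2}{2-N},\qquad c:=\frac{(m-2)(2-N)}{m-N}.
\]
Then $c(1+A)=m-2$ and $2(1+A)<m$. We fix a small $r_0<1$ and a small $\eta>0$ with $L-6\eta>D$, and we let a further parameter $\ep$ tend to $0$.

\emph{Step 1: a conformal change.} For a function $w$ put $\tilde g=e^{2w}g$ and $\tilde f=f+(m-2)w$. The standard formulas
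\begin{align*}
\Ric_{\tilde g}&=\Ric_g-(m-2)(\Hess w-dw\otimes dw)-(\Delta w+(m-2)|dw|^2)g,\\
\Hess_{\tilde g}\tilde f&=\Hess\tilde f-dw\otimes d\tilde f-d\tilde f\otimes dw+\langle dw,d\tilde f\rangle g
\end{align*}
give, for a $g$-unit vector $v$,
\[
\widetilde{\Ric}_N(v,v)=\Ric_N(v,v)-\Delta w+\langle dw,df\rangle-c\,dw(v)^2-2\,\frac{2-N}{m-N}\,dw(v)\,df(v).
\]
In terms of $U:=e^{cw}$ this implies
\begin{equation}\label{conformal}
\widetilde{\Ric}_N\ge\Ric_N-\frac{\Delta U+3|dU||df|}{cU}\,g.
\end{equation}

For $z\in\{p,q\}$ put $r:=d_g(z,\cdot)$ and $a_z:=e^{f(z)/(2-N)}$. Let $0\le\chi\le1$ be a smooth function that equals $1$ near $0$ and vanishes near $r_0$. Define
\[
G:=a_z^c\,\chi(r)\big(r^{2-m}+r^{5/2-m}\big)
\]
on the punctured $r_0$-ball about $z$, and $G:=0$ outside $B$. Since $\Delta r=(m-1)/r+O(r)$, near $z$ we have
\[
\Delta G=-a_z^c\,\frac{2m-5}{4}\,r^{1/2-m}+O(r^{2-m}),\qquad|dG|=O(r^{1-m}).
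\]
So $\Delta G+3|dG||df|$ is bounded above on $M\setminus\{p,q\}$. Take $U:=1+\ep^cG$. For small $\ep$, \eqref{conformal} gives $\widetilde{\Ric}_N>Kg$. Since $K<0$ and $w\ge0$, we get $\widetilde{\Ric}_N>K\tilde g$.

\emph{Step 2: the ends are asymptotically conical.} Near $z$ define a coordinate $s$ by $As=\ep a_zr^{-A}$, so that $ds=-(As/r)\,dr$. Where $\chi=1$,
\[
e^w=\frac{As}{r}\Big(1+r^{1/2}+\Big(\frac r{As}\Big)^c\Big)^{1/c}.
\]
On $\{\eta\le s\le2\eta\}$, every positive power of $r=(\ep a_z/(As))^{1/A}$ tends to $0$ smoothly as $\ep\to0$. In polar coordinates $g=dr^2+r^2g_r$, where $g_r$ is smooth up to $r=0$ and $g_0=g_\Ss$. Hence, smoothly on $[\eta,2\eta]\times\Ss^{m-1}$,
\begin{equation}\label{cone}
\tilde g\to ds^2+(As)^2g_\Ss,\qquad\tilde f+(2-N)\log\ep\to(m-N)\log(As).
\end{equation}
For the second limit we used $(m-2)/A=2-N$ and $f(z)=(2-N)\log a_z$.

\emph{Step 3: the middle of the tube.} Let $\omega\in(0,\pi/(L-6\eta))$ solve
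\[
\omega\tan\big(\omega(L/2-3\eta)\big)=\frac1{3\eta}.
\]
Consider the function equal to $As$ for $s\le3\eta$, to $A(L-s)$ for $s\ge L-3\eta$, and to the matching multiple of $\cos(\omega(s-L/2))$ in between. It is $C^1$ by the choice of $\omega$. Convolve it with an even nonnegative mollifier supported in $(-\eta,\eta)$. We obtain a smooth function $\phi>0$ on $[\eta,L-\eta]$ with
\[
\phi(s)=\phi(L-s),\qquad\phi(s)=As\ \text{ on }[\eta,2\eta],\qquad-\omega^2\phi\le\phi''\le0.
\]
Equip $[\eta,L-\eta]\times\Ss^{m-1}$ with
\[
g_H=ds^2+\phi^2g_\Ss,\qquad f_H=(m-N)\log\phi-(2-N)\log\ep.
\]
By \eqref{hform}, the radial and spherical eigenvalues of $\Ric_N$ are
\[
(1-N)\frac{\phi''}{\phi}\qquad\text{and}\qquad\frac{m-2+(2-N)\phi'^2}{\phi^2}-\frac{\phi''}\phi.
\]
The first exceeds $K$ because $\omega<\pi/D$, and the second is positive.

\emph{Step 4: gluing.} Remove $p$, $q$ and the sets $\{s>2\eta\}$ around them. Identify the two annuli $\{\eta\le s\le2\eta\}$ with the ends of the middle piece, using $s\mapsto L-s$ at $q$. On these annuli interpolate between $(\tilde g,\tilde f)$ and $(g_H,f_H)$ with a cut-off function independent of $\ep$. By \eqref{cone} and the strict inequalities in Step 3, (1) holds for small $\ep$.

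The middle piece has weighted volume $O(\ep^{2-N})$. The rest of $H$ has weighted volume at most $\int_Be^{2w}e^{-f}d\vol_g$. We have $e^w\le C(1+\ep a_zr^{-1-A})$ with $C=C(m,N)$, and $2(1+A)<m$. By dominated convergence the integral tends to the weighted volume of $B$. This gives (2) if $r_0$ is small.

The same bound shows that a radial segment from $\{r=r_0\}$ to $\{s=\eta\}$ has length at most $C(r_0+\eta)$. Every curve crossing the middle piece has length at least $L-2\eta-o(1)$, and the $s$-lines have length $L-2\eta+o(1)$. This gives (3) if $r_0$ and $\eta$ are small.
\end{proof}

\begin{lem}\label{graph}
Let $M$ be as in Lemma \ref{tube}, let $p_1,q_1,\dots,p_k,q_k$ be distinct points, and let $L_l>D$. Form $M^*$ by joining each $p_l$ to $q_l$ with a segment of length $L_l$. Suppose that $M^*$ is connected, with length metric $d^*$. For each $\de>0$ there is a closed connected weighted $m$-manifold $M'$ with $\Ric_N>Kg$ that shares a compact part $\Omega$ with $M$, such that $M\setminus\Omega$ and $M'\setminus\Omega$ have weighted volume less than $\de$, and $|d_{M'}-d^*|\le\de$ on $\Omega\times\Omega$.
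\end{lem}
\begin{proof}
Apply Lemma \ref{tube} to each pair, with tolerance $\de'$ and disjoint balls of a small radius $r_0\le\de'$. Let $\Omega$ be the complement of the open balls. Each of the $2k$ boundary spheres has intrinsic diameter at most $4r_0$.

Take a curve in $M'$ or in $M^*$ with endpoints in $\Omega$. For each sphere in turn, replace the part between the first and the last visit by a path on that sphere. This adds at most $8kr_0$ to the length. The new curve leaves $\Omega$ only to pass between the two spheres of a pair, and it does so at most once for each pair. Replacing such a passage by a shortest one in the other space adds at most $\de'+10r_0$. Hence $|d_{M'}-d^*|\le19k\de'$ on $\Omega\times\Omega$, and $M'$ is connected. It remains to take $\de'$ small.
\end{proof}

\begin{proof}[Proof of Main Theorem \ref{main2}]
(b) $\Rightarrow$ (a). A closed connected weighted manifold with $\Ric_N\ge Kg$ is a $\CD(K,N)$ space by \cite[Theorem 4.10]{Ohta}, and $\Box$-convergence implies concentration.

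(a) $\Rightarrow$ (c). By Theorem \ref{closed}, $Y$ satisfies $\CD^\circ(K,N)$. Curves have the same length for $d_Y$ and $d_g$, so Lemma \ref{curves} gives the assertion on distances.

The curvature bound follows from the usual local computation, which we recall. Let $v$ be a unit vector at $x\in M_j$, and put $a:=df(v)/(m_j-N)$. Choose $\varphi\in C^\infty(M_j)$ with $\nabla\varphi(x)=v$ and $\Hess\varphi(x)=ag$, and put $F_s:=\exp(s\nabla\varphi)$. Let $\nu_0$ be the normalized measure of a small ball about $x$. For small $s>0$, the diffeomorphism $F_s$ induces the unique optimal coupling of $\nu_0$ and $(F_s)_*\nu_0$ \cite[Theorems 10.41 and 13.5]{Villani}, and $(F_{ts})_*\nu_0$ is the unique geodesic. All this takes place in a neighbourhood where $d_Y=d_g$.

Let $J(s)$ be the Jacobian of $F_s$ at $x$ with respect to $\mu_Y$. Shrinking the ball in \eqref{CD}, with $t=1/2$ and $N'=N$, gives
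\[
J(s/2)^{1/N}\le\frac12\Big(1+\frac{K}{8N}s^2+O(s^4)\Big)\big(1+J(s)^{1/N}\big).
\]
Thus $(J^{1/N})''(0)\ge-K/N$, that is, $(\log J)''(0)+(\log J)'(0)^2/N\le-K$. The Jacobi equation gives
\begin{align*}
(\log J)'(0)&=m_ja-df(v)=Na,\\
(\log J)''(0)&=-\Ric_g(v,v)-m_ja^2-\Hess f(v,v).
\end{align*}
Hence $\Ric_N(v,v)\ge K$.

(c) $\Rightarrow$ (b). Multiplying the distances of $Y$ by a factor slightly larger than $1$ changes $Y$ arbitrarily little in $\Box$. So we may assume that $\Ric_N>Kg$, and that $d_Y=d_g$ on $\{d_Y<D'\}$ for some $D'>D$. Let $\de\in(0,1)$.

We first raise all the dimensions to $m$ by a warped product, as in Lott \cite{Lott}. Put $h:=e^{f/(m_j-N)}$ on $M_j$. Let $\hat M$ be the disjoint union of the manifolds $M_j\times\Ss^{m-m_j}$, with
\[
\hat g=g+\ep^2h^2g_\Ss,\qquad\hat f=(m-N)\log h+c_j.
\]
Choose the constants $c_j$ so that the projection $P:\hat M\to Y$ pushes $\hat\mu:=e^{-\hat f}\vol_{\hat g}$ to $\mu_Y$. By \eqref{hform}, the horizontal part of $\Ric_N$ on $\hat M$ is
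\[
\Ric_g-(m-m_j)h^{-1}\Hess h+(m-N)h^{-1}\Hess h,
\]
which is $\Ric_N$ of $M_j$. The mixed part vanishes, and the vertical eigenvalue is $(m-m_j-1)(\ep h)^{-2}+O(1)$. Fix $\ep$ so small that $\Ric_N>K\hat g$ and the fibres have diameter less than $\de$. Then $\hat d:=d_Y\circ(P\times P)$ satisfies $\hat d\le d_{\hat g}$ everywhere, and $d_{\hat g}\le\hat d+\de$ on $\{\hat d<D'\}$.

The set $\{\hat d\ge D'\}$ is compact. So we can choose finitely many distinct points $p_l,q_l$ with $L_l:=\hat d(p_l,q_l)>D$ such that each $(x,y)$ in this set satisfies $d_{\hat g}(x,p_l),d_{\hat g}(y,q_l)<\de$ for some $l$. By the triangle inequality, the metric $d^*$ of Lemma \ref{graph} satisfies
\[
\hat d\le d^*\le\hat d+4\de.
\]
Take $M'$ and $\Omega$ from that lemma, and normalize the measure of $M'$. Lemma \ref{box}, applied to $P$ and $\lambda=(1+\de)^{-1}\hat\mu|_\Omega$, gives $\Box(M',Y)\le5\de$.
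\end{proof}

\section{Appendix}
We first show that Main Theorem \ref{main1} (3) needs local compactness.

\begin{ex}\label{example}
For all $K,N<0$, some sequence of closed connected weighted $3$-manifolds with $\Ric_N\ge Kg$ $\Box$-converges to a length space with full support that is not a $\CD(K,N)$ space.
\end{ex}
\begin{proof}
Put $D:=D_{K,N}$. Let $M$ be the disjoint union of two unit $3$-spheres with constant weight. Take $p$ in the first and $q$ in the second, and for $j\ge j_0$ take $p_j,q_j$ with $d_g(p,p_j)=d_g(q,q_j)=4^{-j}$. By Lemma \ref{tube}, replace balls of radius at most $4^{-j}/10$ about $p_j$ and $q_j$ by a tube $H_j$ of weighted volume less than $4^{-j}$, whose least crossing length $\ell_j$ satisfies $|\ell_j-D-2^{-j}|<4^{-j}$.

Let $Y$ be the result of all these replacements, and $Y_k$ the result of those with $j\le k$. Give them their length metrics and normalized measures. The space $Y$ is separable and has full support. It is complete, since a Cauchy sequence that meets infinitely many tubes converges to $p$ or $q$.

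The spaces $Y$ and $Y_k$ agree outside the region cut off by the spheres of radius $4^{-k}/2$ about $p$ and $q$, and the measure of this region tends to $0$ in both. As in the proof of Lemma \ref{graph}, a curve between points of the common part can be changed, at a cost $O(4^{-k})$, so that it either avoids the region or passes through it once from one sphere to the other. Such a passage exists only in $Y$, and it has length at least $D$. It can be replaced by a passage through $H_k$ of length $D+O(2^{-k})$. So the two metrics differ by $O(2^{-k})$ on the common part, and $\Box(Y_k,Y)\to0$ by Lemma \ref{box}.

Every curve in $Y$ from what remains of the first sphere to what remains of the second crosses some $H_j$. The endpoints of this crossing can also be joined through $H_{j+1}$, with length at most $\ell_{j+1}+O(4^{-j})$. If $j_0$ is large, this is less than $\ell_j$. So no geodesic joins the two parts. By Proposition \ref{OT} (4), no geodesic in $\P_2(Y)$ joins measures supported on them, and $Y$ is not a $\CD(K,N)$ space.
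\end{proof}

Finally we let the dimension parameter diverge. Put $\Ent(\rho\mu_Y):=\int\rho\log\rho\,d\mu_Y$, and $\Ent:=\infty$ on measures without a density. Recall that $Y$ is a $\CD(K,\infty)$ space if any $\nu_0,\nu_1\in\P_2(Y)$ of finite entropy are joined by a geodesic with
\[
\Ent(\nu_t)\le E(t):=(1-t)\Ent(\nu_0)+t\Ent(\nu_1)-\frac K2t(1-t)W_2(\nu_0,\nu_1)^2.
\]

\begin{thm}\label{infinite}
Let $K_n\to K\in\R$ and $N_n\to-\infty$. If $\CD(K_n,N_n)$ spaces $X_n$ concentrate to $Y$, then $Y$ is a $\CD(K,\infty)$ space.
\end{thm}
\begin{proof}
For each $N<0$, the space $X_n$ satisfies $\CD^\circ(K_n,N)$ once $N_n\le N$. So $Y$ satisfies $\CD^\circ(K,N)$ for every $N<0$, by Theorem \ref{closed}. The functional $\Ent$ has the two properties in Lemma \ref{entropy}, and $\nu(A)\log(1/\mu(A))\le\Ent(\nu)+\log2$ takes the place of \eqref{holder}. Hence Lemma \ref{limit} also holds for $\Ent$.

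Let $\nu_0,\nu_1\in\P_{cb}(Y)$. For large $|N|$, the condition $\CD^\circ(K,N)$ gives a geodesic $\{\nu_t^N\}$ and a coupling $\pi^N$. Since $\log x\le|N|(x^{1/|N|}-1)$,
\[
\Ent(\nu_t^N)\le|N|\big(S_N(\nu_t^N)-1\big)\le|N|\big(T^{(t)}_{K,N}(\pi^N)-1\big).
\]
As $N\to-\infty$ we have
\[
\tau^{(t)}_{K,N}(\theta)=t+\frac K{6N}t(1-t^2)\theta^2+O(N^{-2})
\]
uniformly for bounded $\theta$. Moreover $|N|(S_N(\nu_i)-1)\to\Ent(\nu_i)$, and $\rho_i^{-1/N}\to1$ in $L^1(\nu_i)$. So $|N|(T^{(t)}_{K,N}(\pi^N)-1)\to E(t)$, and Lemma \ref{limit} gives the required geodesic.

For general $\nu_i=\rho_i\mu_Y$, take an optimal $\pi$ and increasing compact sets $C_k$ with $\pi(C_k)\to1$ and with $\rho_i$ bounded on $\proj_iC_k$. The marginals $\rho_i^k\mu_Y$ of $\pi_{C_k}$ belong to $\P_{cb}(Y)$, and $\pi(C_k)\rho_i^k\uparrow\rho_i$. So their entropies and their $W_2$-distance converge to those of $\nu_0$ and $\nu_1$. A second application of Lemma \ref{limit} completes the proof.
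\end{proof}

\end{document}
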